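\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{oss}[thm]{Remark}

\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\pfl}{\mathrm{Fl}_P}
\newcommand{\JP}{\mathcal{J}(P)}

\begin{document}

\begin{center}
{\Large \bf P-flag spaces and transversal bases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
Bolognini and Sentinelli proved that the flags modeled on a finite poset $P$ form a homogeneous space, the quotient of the general linear group by the incidence group of $P$. We give a short proof of this theorem, for every poset and every field. It rests on one dimension count: a basis whose $i$-th vector lies in the $i$-th subspace of a $P$-flag is automatically adapted to the whole flag.
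\end{abstract}

\vspace{0.5cm}

\section{Introduction}

The complete flags of $V=\F^n$ are the points of the quotient of $\gl(n,\F)$ by the group of invertible upper triangular matrices. The classical proof is brief: choosing in each subspace of a flag a vector outside the preceding one, we obtain the columns of a matrix which carries the standard flag to the given one.

In \cite{BS}, Bolognini and Sentinelli replace the chain indexing a flag with an arbitrary poset $P$ on $\{1,\ldots,n\}$. A \emph{$P$-flag} is a tuple $(F_1,\ldots,F_n)$ of subspaces of $V$ such that each sum $\sum_{i\in I}F_i$ has dimension equal to the size of the order ideal generated by $I$. Their main theorem \cite[Theorem~3.9]{BS} identifies the set $\pfl(\F)$ of $P$-flags with $\gl(n,\F)/I^*(P;\F)$, where $I^*(P;\F)$ is the \emph{incidence group} of $P$. The purpose of this note is to give a simpler proof of it (Theorem \ref{main}).

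The difficulty is to find a basis of $V$ which contains a basis of every $F_i$. In \cite[Proposition~3.7]{BS} the poset is filtered by iterating the Fon-Der-Flaass map, and the basis is built by induction along the filtration. Each new vector is chosen in $F_i$ outside the sum of the $F_j$ with $j<_Pi$, and a further argument shows that each layer preserves linear independence.

There are also general criteria for the existence of such a basis. One asks that the subspaces generate a distributive lattice (see \cite[Chapter~1, Proposition~7.1]{PP}, \cite[Proposition~A.3]{CM} and, for flats of a matroid, \cite[Section~4.3]{JK}); another is an inclusion-exclusion identity \cite[Section~2]{MPW}. To apply them one must first control the intersections of the $F_i$, whereas the definition of a $P$-flag concerns only sums. In the generalized flags of Be\c{s}leag\u{a} and D\u{a}sc\u{a}lescu \cite{BD}, the existence of the basis is part of the definition.

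We use none of these results. Our argument consists of two observations (Proposition \ref{basis}):
\begin{itemize}
\item if $P$ is naturally labeled, the partial sums $F_1+\cdots+F_i$ form a complete flag, so the classical choice gives a basis with $v_i\in F_i$ for all $i$;
\item for \emph{any} basis with $v_i\in F_i$ for all $i$, the vectors $v_j$ with $j\leqslant_P i$ span $F_i$, by a comparison of dimensions.
\end{itemize}
Thus no filtration of $P$, no induction on the poset and no intersection of subspaces is needed. The plan of deducing the theorem from an adapted basis and the orbit-stabilizer correspondence is that of \cite{BS}, and the choice of vectors is the classical one recalled above. The simplification comes from applying this choice to the partial sums, and from the second observation.

Here is an outline of the note.
\begin{itemize}
\item Section \ref{prelim} collects the notation for posets and incidence groups.
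\item Section \ref{flags} contains the proof. Afterwards we recover the lattice properties of a $P$-flag (Corollary \ref{lattice}), and we show that at most $3n$ of its $2^n$ defining conditions imply all the others (Corollary \ref{few}).
\end{itemize}

\section{Notation and preliminaries}\label{prelim}

Our notation agrees with \cite{BS}; background on posets can be found in \cite{Sta}. Throughout, $\F$ is an arbitrary field, $n>0$, and $[i]:=\{1,\ldots,i\}$. The canonical basis of $V:=\F^n$ is $(e_1,\ldots,e_n)$, and $V_I:=\spn_{\F}\{e_i:i\in I\}$ for $I\subseteq[n]$.

Fix a poset $P=([n],\leqslant_P)$. As in \cite{BS}, we take it \emph{naturally labeled}: $j\leqslant_P i$ implies $j\leqslant i$. Every finite poset has such a labeling. For $i\in[n]$ and $I\subseteq[n]$ put
$$i^\downarrow:=\{j\in[n]:j\leqslant_P i\},\qquad I^\downarrow:=\bigcup_{i\in I}i^\downarrow.$$
A set $I$ is an \emph{order ideal} if $I^\downarrow=I$, and $\JP$ denotes the lattice of order ideals. Each $i^\downarrow$ is an order ideal by transitivity, and each $[i]$ is one because the labeling is natural.

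\begin{dfn}
The \emph{incidence group} $I^*(P;\F)$ consists of the matrices $A\in\gl(n,\F)$ such that $A_{j,i}=0$ unless $j\leqslant_P i$. In terms of columns,
\begin{equation}\label{columns}
I^*(P;\F)=\left\{A\in\gl(n,\F): Ae_i\in V_{i^\downarrow}\text{ for all } i\in[n]\right\}.
\end{equation}
\end{dfn}

\section{P-flag spaces}\label{flags}

We begin with the objects to be parametrized, taken from \cite[Definition~3.1]{BS}.

\begin{dfn}
A tuple $F=(F_1,\ldots,F_n)$ of subspaces of $V$ is a \emph{$P$-flag} if
\begin{equation}\label{flag}
\dim\Bigl(\sum_{i\in I}F_i\Bigr)=|I^\downarrow|
\end{equation}
for all $I\subseteq[n]$. We write $\pfl(\F)$ for the set of these tuples.
\end{dfn}

Since $\sum_{i\in I}V_{i^\downarrow}=V_{I^\downarrow}$, the tuple $F^P_e:=(V_{1^\downarrow},\ldots,V_{n^\downarrow})$ is a $P$-flag, called \emph{standard}. Invertible matrices preserve sums and dimensions, so $\gl(n,\F)$ acts on $\pfl(\F)$ by $AF:=(AF_1,\ldots,AF_n)$.

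\begin{dfn}
Let $F\in\pfl(\F)$. A basis $(v_1,\ldots,v_n)$ of $V$ is \emph{transversal} to $F$ if $v_i\in F_i$ for all $i\in[n]$. It is \emph{$F$-adapted} if, for all $i,j\in[n]$, we have $v_j\in F_i$ exactly when $j\leqslant_P i$.
\end{dfn}

An adapted basis is clearly transversal. The next proposition shows that transversal bases exist and that the converse holds.

\begin{prop}\label{basis}
Let $F\in\pfl(\F)$.
\begin{enumerate}
\item There is a basis transversal to $F$.
\item Every basis $(v_1,\ldots,v_n)$ transversal to $F$ satisfies
$$F_i=\spn_{\F}\{v_j:j\in i^\downarrow\}\qquad\text{for all } i\in[n].$$
In particular, it is $F$-adapted.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $W_0:=\{0\}$ and $W_i:=F_1+\cdots+F_i$. By \eqref{flag} with $I=[i]$ we have $\dim W_i=i$, so we can choose $v_i\in F_i\setminus W_{i-1}$ for each $i\in[n]$. The vectors $v_1,\ldots,v_{i-1}$ lie in $W_{i-1}$ and $v_i$ does not. Hence $(v_1,\ldots,v_n)$ is a basis.

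2. Consider the inclusions
$$F_i\ \subseteq\ \sum_{j\in i^\downarrow}F_j\ \supseteq\ \spn_{\F}\{v_j:j\in i^\downarrow\}.$$
All three spaces have dimension $|i^\downarrow|$: the first two by \eqref{flag} with $I=\{i\}$ and $I=i^\downarrow$, the third by linear independence. Hence they coincide. By linear independence again, $v_j$ lies in the third space exactly when $j\in i^\downarrow$.
\end{proof}

For each $F\in\pfl(\F)$ choose any $F$-adapted basis, and let $\beta(F)\in\gl(n,\F)$ be the matrix having it as its sequence of columns. We can now prove \cite[Theorem~3.9]{BS}.

\begin{thm}\label{main}
The action of $\gl(n,\F)$ on $\pfl(\F)$ is transitive, and the stabilizer of $F^P_e$ is $I^*(P;\F)$. The function
$$\pfl(\F)\rightarrow\gl(n,\F)/I^*(P;\F),\qquad F\mapsto\beta(F)\,I^*(P;\F),$$
is a bijection, and it does not depend on the bases chosen.
\end{thm}

\begin{proof}
Let $A\in\gl(n,\F)$ and $F\in\pfl(\F)$. The $i$-th subspace of $AF^P_e$ is $\spn_{\F}\{Ae_j:j\in i^\downarrow\}$, and it contains $Ae_i$. Therefore, by part 2 of Proposition \ref{basis},
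\begin{equation}\label{key}
AF^P_e=F\quad\Longleftrightarrow\quad Ae_i\in F_i\ \text{ for all } i\in[n].
\end{equation}
The matrix $\beta(F)$ satisfies the right-hand side, so $\beta(F)F^P_e=F$ and the action is transitive. For $F=F^P_e$ the right-hand side is the condition in \eqref{columns}, so the stabilizer is $I^*(P;\F)$. Thus $A\,I^*(P;\F)\mapsto AF^P_e$ is a bijection from the quotient onto $\pfl(\F)$, and the function in the statement is its inverse.
\end{proof}

This completes the proof; the remaining statements are consequences. The first one recovers the properties of $P$-flags in \cite[Proposition~3.3 and Corollary~3.8]{BS}, which were not needed above.

\begin{cor}\label{lattice}
Let $F\in\pfl(\F)$. The function $I\mapsto\sum_{i\in I}F_i$ embeds $\JP$ as a sublattice of the lattice of subspaces of $V$. It sends $i^\downarrow$ to $F_i$, and each order ideal $I$ to a subspace of dimension $|I|$. In particular, $F_i\subseteq F_j$ exactly when $i\leqslant_P j$, and
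$$\dim\Bigl(\bigcap_{i\in K}F_i\Bigr)=\Bigl|\bigcap_{i\in K}i^\downarrow\Bigr|$$
for every non-empty $K\subseteq[n]$.
\end{cor}

\begin{proof}
By Theorem \ref{main} we may take $F=F^P_e$. The function is then $I\mapsto V_I$, which is injective and turns unions and intersections into sums and intersections.
\end{proof}

The proof also shows which of the defining conditions suffice.

\begin{cor}\label{few}
A tuple $F=(F_1,\ldots,F_n)$ of subspaces of $V$ is a $P$-flag if and only if \eqref{flag} holds for $I=\{i\}$, $I=i^\downarrow$ and $I=[i]$, for all $i\in[n]$.
\end{cor}

\begin{proof}
These are the only instances of \eqref{flag} used in the proof of Proposition \ref{basis}. If they hold, that proof gives a matrix $A\in\gl(n,\F)$ with $F=AF^P_e$, so $F$ is a $P$-flag. The converse is trivial.
\end{proof}

\begin{ex}
Let $n=4$ and let $P$ have the relations $1<_P3$, $2<_P3$ and $2<_P4$. By Corollary \ref{few}, a $P$-flag consists of two distinct lines $F_1$ and $F_2$, a hyperplane $F_3$ containing both, and a plane $F_4$ which contains $F_2$ and is not contained in $F_3$. An adapted basis is obtained by taking any
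$$v_1\in F_1\setminus\{0\},\quad v_2\in F_2\setminus\{0\},\quad v_3\in F_3\setminus(F_1+F_2),\quad v_4\in F_4\setminus F_3.$$
\end{ex}

\begin{oss}
In general, none of the three families in Corollary \ref{few} can be omitted. Each of the following tuples satisfies the conditions of two families and is not a $P$-flag.
\begin{itemize}
\item Omitting the sets $\{i\}$: take $n=2$, $1<_P2$ and $F=(V_{\{1\}},V_{\{2\}})$.
\item Omitting the sets $i^\downarrow$: take $n=3$, the single relation $1<_P3$ and $F=(V_{\{1\}},V_{\{2\}},V_{\{2,3\}})$.
\item Omitting the sets $[i]$: take $n=2$, no relations and $F=(V_{\{1\}},V_{\{1\}})$.
\end{itemize}
\end{oss}

\end{document}
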